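\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tf}{\tilde f}
\newcommand{\te}{\tilde e}
\newcommand{\av}{\alpha^{\vee}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title[Polyhedral realization without the positivity assumption]
{Polyhedral realization of crystal bases for generalized Kac-Moody
algebras without the positivity assumption}
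\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37, Secondary 17B67, 05E10}
\keywords{crystal basis, generalized Kac-Moody algebras, string cones,
trails, Monster Lie algebra}

\begin{abstract}
We describe the crystals $B(\infty)$ and $B(\la)$ of a quantum
generalized Kac-Moody algebra by explicit weak and strict linear
inequalities, for every sequence of indices and with no positivity
assumption. We also determine the facets of the resulting cones. As
applications, we treat the algebras with one real simple root,
including the Monster Lie algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Generalized Kac-Moody algebras go back to Borcherds, who used them to
prove the Moonshine conjecture \cite{Bor1,Bor2}. They differ from
Kac-Moody algebras in allowing {\it imaginary} simple roots. Kang
constructed their quantum groups \cite{Kang}, and Jeong, Kang and
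Kashiwara \cite{JKK} extended to them the crystal bases $B(\infty)$
and $B(\la)$ of \cite{Kas91}. As in the Kac-Moody case \cite{Kas93},
every sequence $\iota$ in which each index occurs infinitely often
gives an embedding
$\Psi_\iota\colon B(\infty)\hookrightarrow\Z^\infty_{\ge0,\iota}$
\cite{JKKS}. The problem of {\it polyhedral realization} is to describe
its image by linear inequalities.

For Kac-Moody algebras, Nakashima and Zelevinsky \cite{NZ} solved this
problem under a {\it positivity assumption} on $\iota$. Nakashima
\cite{Nak} treated $B(\la)$ and showed that the assumption can fail,
already in type $A$. The inequalities have since been worked out for
special sequences in finite and classical affine types (for example,
\cite{Hos,KN,Kan}). Shin carried the method over to generalized
Kac-Moody algebras, under the same assumption for $B(\infty)$
\cite{Shin}, and later considered $B(\la)$ \cite{Shin2}.

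A second approach starts from string parametrizations. Littelmann
\cite{Lit} characterized the strings by recursively defined
piecewise-linear inequalities. In finite type, Berenstein and
Zelevinsky \cite{BZ} gave linear inequalities for all reduced words in
terms of {\it trails}. Their argument uses the longest element of the
Weyl group. For an arbitrary Kac-Moody algebra, Joseph \cite{Jos} asked
for a defining system of linear inequalities, and for a minimal one. He
obtained a description by trails, conditional on his conjecture that
there are no ``false trails''. Minimal systems have been studied for
the longest element, in type $A$ \cite{CKLP} and in finite simply-laced
type \cite{KS}.

In this paper, we remove all of these restrictions. We attach Laurent
polynomials to $\iota$ by an elementary recursion, and we prove that
their exponents are the inequalities for $B(\infty)$ and $B(\la)$, for
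every generalized Kac-Moody algebra and every $\iota$
(Theorem~\ref{thm:main}). After deleting coordinates which vanish
identically, the exponents are given by trails. In particular, we get
an unconditional trail formula for the functions $\vep_j^*$. We then
find the minimal system (Theorem~\ref{thm:facets}): the facets of the
cone attached to a reduced word are indexed by the vertices of one
Newton polytope for each element covered by the word in the Bruhat
order. To our knowledge, both theorems are new already for Kac-Moody
algebras. We bypass Joseph's conjecture and do not prove it. Nor do we
prove the conjecture of \cite{KS} that the irredundant monomials are
those with coefficient one.

Several ingredients come from earlier work. Our recursion is a rational
lift of Littelmann's, built from the commutation relations of geometric
crystals \cite{BK,Nak2}. The device of replacing the occurrences of an
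imaginary index by distinct real indices is borrowed from the path
model \cite{JL,Ish}. The main point is that the lifted recursion
produces Laurent polynomials for every word, so that no longest element
is needed.

As applications, we give closed formulas for all sequences when there
is one real index, and in particular for the Monster Lie algebra. They
show that condition (ii) of \cite[Theorem 3.1]{Shin} needs a correction
even when the positivity assumption holds. All references to
\cite{Shin} are to the arXiv version of October 2006.

\section{Crystals for quantum generalized Kac-Moody algebras}

\subsection{Crystal structure of $\Z^\infty_{\ge0,\iota}$}
Let $I$ be a countable set and let $A=(a_{ij})_{i,j\in I}$ be a
symmetrizable Borcherds-Cartan matrix as in \cite{Shin}. Thus the
entries are integers, $a_{ii}\in\{2,0,-2,\dots\}$, $a_{ij}\le0$ for
$i\ne j$, and $a_{ij}=0$ if and only if $a_{ji}=0$. An index $i$ is
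{\it real} if $a_{ii}=2$, and {\it imaginary} otherwise. The simple
roots and coroots satisfy $\langle h_i,\alpha_j\rangle=a_{ij}$.

Fix a sequence $\iota=(\dots,i_2,i_1)$ in which every index occurs
infinitely often. We allow $i_k=i_{k+1}$. A position $k$ is called real
or imaginary according to $i_k$. We write $k^+$ for the next position
with index $i_k$, and $k^-$ for the previous one, with $k^-=0$ if there
is none.

Let $\Z^\infty$ be the set of finitely supported integer sequences
$x=(\dots,x_2,x_1)$. We identify $\Z^N$ with the set of those $x$ with
$x_k=0$ for $k>N$, and we denote the unit vectors by $\mathbf e_k$. Put
\[
\sigma_k(x)=\begin{cases}
x_k+\sum_{l>k}a_{i_ki_l}x_l&\text{if $k$ is real,}\\
\sum_{l>k}a_{i_ki_l}x_l&\text{if $k$ is imaginary,}
\end{cases}
\]
\[
\wt(x)=-\sum_kx_k\alpha_{i_k},\qquad
\vep_i(x)=\max_{k:\,i_k=i}\sigma_k(x),\qquad
\vp_i(x)=\vep_i(x)+\langle h_i,\wt(x)\rangle .
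\]
Set $\tf_ix=x+\mathbf e_k$, where $k$ is the smallest position at which
the maximum $\vep_i(x)$ is attained. On nonnegative sequences, these
are the structure maps of the crystal $\Z^\infty_{\ge0,\iota}$
\cite[\S2.2]{Shin}. For $i$ imaginary and $x\ge0$ we have
$\vep_i(x)=0$.

For $j$ real and $\vep_j(x)>0$, set $\te_jx=x-\mathbf e_k$, where $k$
is the largest position at which $\vep_j(x)$ is attained. This makes
sense on all of $\Z^\infty$, and we have $\tf_j\te_jx=x$ and
$\vp_j(\te_jx)=\vp_j(x)+1$.

\subsection{Embedding of crystals}
We use the following results of \cite[Theorems 4.1 and 5.2]{JKKS}. Here
$B_i=\{b_i(-n)\mid n\ge0\}$ is the elementary crystal,
$T_\la=\{t_\la\}$ has weight $\la$ and $\vep_i=\vp_i=-\infty$, and
$C=\{c\}$ has weight $0$ and $\vep_i=\vp_i=0$. The tensor product rule
is that of \cite[\S2.1]{Shin}.

\begin{thm}[\cite{JKKS}]\label{thm:JKKS}
{\rm(a)} For each $i\in I$ there is a unique strict embedding
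$\Psi_i\colon B(\infty)\to B(\infty)\otimes B_i$ with
$u_\infty\mapsto u_\infty\otimes b_i(0)$. Iterating these along $\iota$
gives a strict embedding
$\Psi_\iota\colon B(\infty)\to\Z^\infty_{\ge0,\iota}$ with
$u_\infty\mapsto0$.

{\rm(b)} For a dominant integral weight $\la$, the crystal $B(\la)$ is
isomorphic to the connected component of $u_\infty\otimes t_\la\otimes
c$ in $B(\infty)\otimes T_\la\otimes C$.
\end{thm}

From now on, $\la$ is either a dominant integral weight, with
$\la_i=\langle h_i,\la\rangle$, or the symbol $\infty$, with
$\la_i=\infty$ for all $i$. A step $x\to\tf_ix$ is {\it admissible} if
$\vp_i(x)+\la_i>0$. Let $\Sigma[\la]$ be the set of sequences reached
from $0$ by admissible steps. The crystals $B(\infty)$ and $B(\la)$ are
generated from their highest weight elements by the $\tf_i$. Hence
$\Sigma[\infty]=\Img\Psi_\iota$, and by the tensor product rule
$\Sigma[\la]$ is the image of $B(\la)$.

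\begin{lem}\label{lem:basic}
{\rm(a)} If $x\ge0$, the step $x\to\tf_ix$ is admissible and
$\tf_ix\in\Sigma[\la]$, then $x\in\Sigma[\la]$.

{\rm(b)} If $x\in\Sigma[\la]$ and $j$ is real, then
$\vp_j(x)+\la_j\ge0$.
\end{lem}

\begin{proof}
(a) Since $\Psi_\iota$ is strict, $x\in\Img\Psi_\iota$. For
$\la\ne\infty$, an admissible step is an arrow of $B(\infty)\otimes
T_\la\otimes C$, so its two ends lie in the same component.

(b) We have $\vp_j(0)=0$, and an admissible step $\tf_j$ preserves the
inequality. The other steps do not decrease
$\vp_j(x)=\max_{i_k=j}(-x_k-\sum_{l<k}a_{ji_l}x_l)$.
\end{proof}

\section{Laurent polynomials attached to a sequence}

\subsection{The recursion}
Fix $N$. We {\it unfold} the word $(i_N,\dots,i_1)$ as follows. If $k$
is real, put $j_k=i_k$. If $k$ is imaginary, let $j_k$ be a new letter,
used at this position only. Put $b_{j_kj_l}=2$ if $j_k=j_l$, and
$b_{j_kj_l}=a_{i_ki_l}$ otherwise. Then $(b_{jj'})$ is a generalized
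Cartan matrix. When convenient, we add further real indices of $I$ to
its index set.

For $m\ge1$, we define a rational map
$\rho_m\colon(t_m,\dots,t_1)\mapsto(t'_{m-1},\dots,t'_1)$. Put $j=j_m$
and $\delta_{m-1}=1/t_m$, and for $l=m-1,\dots,1$ put
\begin{equation}\label{eq:rho}
(t'_l,\ \delta_{l-1})=\begin{cases}
\Bigl(t_l+\delta_l,\ \dfrac{\delta_l}{t_l(t_l+\delta_l)}\Bigr)
&\text{if $j_l=j$,}\\[3mm]
\bigl(t_l,\ \delta_l\,t_l^{-b_{jj_l}}\bigr)&\text{if $j_l\ne j$.}
\end{cases}
\end{equation}
If $m$ is imaginary, $\rho_m$ just forgets $t_m$. Starting from
independent variables $t^{(N)}=t=(t_N,\dots,t_1)$, set
$t^{(m-1)}=\rho_m(t^{(m)})$, and let $\delta_l^{(m)}$ be the quantities
$\delta_l$ arising in this step. We define
\begin{equation}\label{eq:PQF}
\begin{aligned}
P_k&=t_k^{(k)}&&(k\le N),\\
Q_k&=\prod_{k^-<l<k}\bigl(t_l^{(k)}\bigr)^{-a_{i_ki_l}}
&&(k\le N\text{ imaginary}),\\
F_j&=\sum_{m\le N,\ i_m=j}\delta_0^{(m)}&&(j\in I\text{ real}).
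\end{aligned}
\end{equation}
We write $P_{k,N}$, $Q_{k,N}$, $F_{j,N}$ when $N$ varies. If the letter
$j$ is added to the word at a new position $0$, then \eqref{eq:rho}
gives
\begin{equation}\label{eq:prefix}
P_0=t_0+F_j .
\end{equation}
The results of this section hold for any word in any generalized Cartan
matrix, so they also apply to this longer word.

\subsection{The Laurent property}
Let $\mathfrak k$ be the Kac-Moody algebra over $\R$ of the transpose
of $(b_{jj'})$. It has Chevalley generators $e_j,f_j$, simple coroots
$H_j$ and simple roots $\av_j$, with $\langle
H_i,\av_j\rangle=b_{ji}$. Let $\omega_j$ be its fundamental weights and
$W$ its Weyl group. For a dominant integral weight $\mu$ of $\mathfrak
k$, let $V_\mu$ be the irreducible module with highest weight vector
$v_\mu$. We denote by $[v]$ the coefficient of $v_\mu$ in the weight
decomposition of $v\in V_\mu$.

After extending scalars, we have the following operators on $V_\mu$:
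\[
X_j(a)=\exp(ae_j),\qquad Y_j(a)=\exp(af_j),\qquad
\bar s_j=X_j(-1)Y_j(1)X_j(-1),
\]
\[
G_j(a)=Y_j(1/a)\,a^{H_j},\qquad Z_j(a)=X_j(a)\bar s_j .
\]
The $\bar s_j$ satisfy the braid relations \cite{KP}, so $\bar w$ is
defined for $w\in W$ by any reduced word. Conjugation by $\bar w$ acts
on root vectors according to $w$. In $SL_2$, the elements $G_j(a)$ and
$Z_j(a)$ are
$\left(\begin{smallmatrix}a&0\\1&1/a\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}a&-1\\1&0\end{smallmatrix}\right)$. Matrix
multiplication, together with $[e_j,f_i]=0$ for $i\ne j$, gives
\begin{equation}\label{eq:comm}
\begin{aligned}
G_j(a)&=Z_j(a)X_j(1/a),\\
X_j(d)G_j(a)&=G_j(a+d)X_j\bigl(d/(a(a+d))\bigr),\\
X_j(d)G_i(a)&=G_i(a)X_j(da^{-b_{ji}})\qquad(i\ne j).
\end{aligned}
\end{equation}
Put $g_{m,s}(t)=G_{j_m}(t_m)\cdots G_{j_{s+1}}(t_{s+1})$. Comparing
\eqref{eq:comm} with \eqref{eq:rho}, we get, for $s<m$,
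\begin{equation}\label{eq:step}
X_{j_m}(1/t^{(m)}_m)\,g_{m-1,s}(t^{(m)})
=g_{m-1,s}(t^{(m-1)})\,X_{j_m}(\delta_s^{(m)}).
\end{equation}
The $X_j(d)$ fix $v_\mu$. Hence, for $0\le s\le m\le N$,
\begin{equation}\label{eq:factor}
g_{N,s}(t)v_\mu=Z_{j_N}(P_N)\cdots Z_{j_{m+1}}(P_{m+1})\,
g_{m,s}(t^{(m)})v_\mu .
\end{equation}
Finally, set
\[
D^\mu_{m,s}=\bigl[g_{m,s}(t^{(m)})v_\mu\bigr]
=\prod_{s<l\le m}\bigl(t_l^{(m)}\bigr)^{\langle H_{j_l},\mu\rangle}.
\]
Then $P_k=D^{\omega_{j_k}}_{k,k-1}$. Also $Q_k=D^\mu_{k,k^-}$, where
$\langle H_{j_l},\mu\rangle=-a_{i_ki_l}$ for $k^-<l<k$ and $\mu$
vanishes on the other simple coroots.

For a Laurent polynomial $R$ in $t$, let $\Theta(R)$ be the set of
linear forms $\sum_l\psi_lx_l$ such that $\prod_lt_l^{\psi_l}$ has
nonzero coefficient in $R$.

\begin{prop}\label{prop:laurent}
{\rm(a)} The functions $P_k$, $Q_k$ and $F_j$ are Laurent polynomials
in $t$.

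{\rm(b)} The sets $\Theta(P_{k,N})$, $\Theta(Q_{k,N})$ and
$\Theta(F_{j,N})$ increase with $N$. In particular,
$x_k\in\Theta(P_k)$.

{\rm(c)} Give $t_l$ the degree
$\gamma_l=s_{j_N}\cdots s_{j_{l+1}}\av_{j_l}$. Then every $t_l^{(m)}$,
and in particular $P_l$, is homogeneous of degree $\gamma_l$. The
polynomial $F_j$ is homogeneous of degree $s_{j_N}\cdots s_{j_1}\av_j$.
\end{prop}

\begin{proof}
(a) Let $\mathcal R=\R[t_1^{\pm1},\dots,t_N^{\pm1}]$. We show by
descending induction on $m$ that $D^\mu_{m,s}\in\mathcal R$ for all
$\mu$ and $s$. By induction, $P_{m+1},\dots,P_N\in\mathcal R$. So the
operators $Z_{j_r}(P_r)^{-1}$ with $r>m$ preserve $\mathcal R\otimes
V_\mu$. By \eqref{eq:factor}, the vector $g_{m,s}(t^{(m)})v_\mu$ lies
in $\mathcal R\otimes V_\mu$, as required. For $F_j$, use
\eqref{eq:prefix}.

(b) For $k<N$ we have $P_{k,N}=P_{k,N-1}\circ\rho_N$. At $1/t_N=0$, all
$\delta_l$ vanish and $t'_l=t_l$. Hence $P_{k,N}$ is a polynomial in
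$1/t_N$ with constant term $P_{k,N-1}$. The same argument applies to
$Q_k$, and to $F_j$ by \eqref{eq:prefix}.

(c) Suppose that each $t_l^{(m)}$ has degree $\gamma_l$. By
\eqref{eq:rho} and descending induction on $l$, the function
$\delta_l^{(m)}$ has degree $s_{j_N}\cdots s_{j_{l+1}}\av_{j_m}$. This
equals $\gamma_l$ when $j_l=j_m$, so each $t_l^{(m-1)}$ has degree
$\gamma_l$.
\end{proof}

The {\it tropicalization} $R^{\trop}$ of a subtraction-free rational
expression $R$ is obtained by replacing $(+,\times,\div)$ with
$(\min,+,-)$. For any $c_l>0$, the number $R^{\trop}(x)$ is the order
of vanishing of $R$ at $t_l=c_l\epsilon^{x_l}$ as $\epsilon\to0^+$.
If $R$ is also a Laurent polynomial, then taking the $c_l$ generic
gives
\begin{equation}\label{eq:trop}
R^{\trop}(x)=\min_{\psi\in\Theta(R)}\psi(x)\qquad(x\in\R^N).
\end{equation}
This applies to $P_k$, $Q_k$ and $F_j\neq0$, because \eqref{eq:rho} is
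subtraction-free.

\subsection{Trails}
For reduced words, the sets $\Theta$ have a closed description in the
style of \cite{BZ}. Let $v\in V_\mu$ have weight $\nu_s$. A {\it trail}
from $v$ to a weight $\nu$ along $(j_N,\dots,j_{s+1})$ is a sequence of
integers $c_l\ge0$ such that $f_{j_N}^{c_N}\cdots
f_{j_{s+1}}^{c_{s+1}}v$ is a nonzero vector of weight $\nu$. With
$\nu_l=\nu_{l-1}-c_l\av_{j_l}$, the {\it form} of the trail is
\[
\sum_{s<l\le N}\bigl(\langle H_{j_l},\nu_{l-1}\rangle-c_l\bigr)x_l .
\]

\begin{prop}\label{prop:trails}
{\rm(a)} If $w=s_{j_N}\cdots s_{j_{m+1}}$ is reduced and $s\le m$, then
\begin{equation}\label{eq:minor}
D^\mu_{m,s}=\bigl[\bar w^{-1}g_{N,s}(t)v_\mu\bigr],
\end{equation}
and $\Theta(D^\mu_{m,s})$ is the set of forms of the trails from
$v_\mu$ to $w\mu$ along $(j_N,\dots,j_{s+1})$.

{\rm(b)} If $w=s_{j_N}\cdots s_{j_1}$ is reduced, then $\Theta(F_j)$ is
the set of forms of the trails from $f_jv_{\omega_j}$ to $w\omega_j$
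along $(j_N,\dots,j_1)$.
\end{prop}

\begin{proof}
(a) The operator $\bar w^{-1}Z_{j_N}(P_N)\cdots Z_{j_{m+1}}(P_{m+1})$
is a product of exponentials of root vectors for the negative roots
$-s_{j_{m+1}}\cdots s_{j_{r-1}}\av_{j_r}$ $(m<r\le N)$. So it does not
change $[\,\cdot\,]$, and \eqref{eq:minor} follows from
\eqref{eq:factor}. On a vector of weight $\nu$, the operator $G_j(a)$
acts as $\sum_ca^{\langle H_j,\nu\rangle-c}f_j^c/c!$. The weight space
of weight $w\mu$ is one-dimensional, so each trail contributes a
nonzero monomial to \eqref{eq:minor}. There is no cancellation, because
$c_{s+1},c_{s+2},\dots$ can be recovered successively from the form.

(b) Apply \eqref{eq:minor} to \eqref{eq:prefix}. We have
$G_j(t_0)v_{\omega_j}=t_0v_{\omega_j}+f_jv_{\omega_j}$ and
$D^{\omega_j}_{0,0}=1$. Hence
$F_j=[\bar w^{-1}g_{N,0}(t)f_jv_{\omega_j}]$, and we conclude as in
(a).
\end{proof}

\begin{lem}\label{lem:nonred}
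Suppose that $(j_{N-1},\dots,j_k)$ and $(j_N,\dots,j_{k+1})$ are
reduced but $(j_N,\dots,j_k)$ is not. Then $-x_N\in\Theta(P_{k,N})$.
\end{lem}

\begin{proof}
Put $w=s_{j_{N-1}}\cdots s_{j_{k+1}}$ and $v=v_{\omega_{j_k}}$. The
root $w\av_{j_k}$ is positive and $s_{j_N}$ makes it negative, so it
equals $\av_{j_N}$. Let $y=\bar w^{-1}g_{N-1,k-1}(t)v$. By
\eqref{eq:minor} for the word of length $N-1$ and by \eqref{eq:step},
there is a constant $c\ne0$ such that
\begin{align*}
P_{k,N}&=\bigl[\bar w^{-1}g_{N-1,k-1}(t^{(N-1)})v\bigr]\\
&=\bigl[\bar w^{-1}X_{j_N}(1/t_N)g_{N-1,k-1}(t)v\bigr]
=\bigl[X_{j_k}(c/t_N)\,y\bigr].
\end{align*}
Apply \eqref{eq:minor} to the word of length $N-1$, with $s=k-1$ and
$m=k,\,k-1$. It shows that the coefficients of $v$ and of
$f_{j_k}v=\bar s_{j_k}v$ in $y$ are $P_{k,N-1}$ and $1$. Since
$f_{j_k}^2v=0$, we obtain $P_{k,N}=P_{k,N-1}+c/t_N$.
\end{proof}

\section{Polyhedral realizations of $B(\infty)$ and $B(\la)$}

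\subsection{The main theorem}
We call an imaginary position $k$ {\it constrained} if $k^-\ne0$ or
$\la_{i_k}=0$.

\begin{thm}\label{thm:main}
Let $\iota$ be any sequence in which every index occurs infinitely
often, and let $\la$ be a dominant integral weight or $\infty$. An
element $x\in\Z^N$ belongs to $\Sigma[\la]$ if and only if it satisfies
the following conditions{\rm:}
\begin{itemize}
\item[{\rm(i)}] $\psi(x)\ge0$ for all $k\le N$ and all
$\psi\in\Theta(P_k)$,
\item[{\rm(ii)}] for each constrained position $k$ with $x_k\ne0$, we
have $\psi(x)>0$ for all $\psi\in\Theta(Q_k)$,
\item[{\rm(iii)}] $\la_j+\psi(x)\ge0$ for all real $j$ and all
$\psi\in\Theta(F_j)$.
\end{itemize}
\end{thm}

The proof is given in Subsection~\ref{sub:proof}. For $B(\infty)$,
condition (iii) is empty, and for Kac-Moody algebras condition (ii) is
empty. For each $N$ there are finitely many inequalities. By
Proposition~\ref{prop:laurent}(b), taking the union of each set
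$\Theta$ over all $N$ gives a single system which describes
$\Sigma[\la]$ in $\Z^\infty$. For $k$ real, $\Theta(P_{k,k^+})$
consists of $x_k$ and the form $S_kx_k$ of \cite{NZ,Shin}. The later
forms differ in general from those generated by the operators $S_k$.

Let $x^{(m)}$ be the tropicalization of $t^{(m)}$, evaluated at
$x\in\R^N$. For $k$ imaginary, put
$L_k(x)=-\sum_{k^-<l<k}a_{i_ki_l}x_l$. Then
\begin{equation}\label{eq:PQtrop}
P_k^{\trop}(x)=x_k^{(k)},\qquad Q_k^{\trop}(x)=L_k(x^{(k)}).
\end{equation}
By \eqref{eq:rho}, we have $x_l^{(m)}\ge x_l^{(m-1)}$ for $l<m$. So
condition (i) implies $x^{(m)}\ge0$ for all $m$, and therefore
\begin{equation}\label{eq:Qnonneg}
\text{(i) implies that $x\ge0$ and that $\psi(x)\ge0$ for all
$\psi\in\Theta(Q_k)$.}
\end{equation}
Together with the theorem, this gives the following.

\begin{cor}\label{cor:monoid}
We have $\Sigma[\la]+\Sigma[\la']\subset\Sigma[\la+\la']$. If
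$x\in\Z^\infty$, $n\ge1$ and $nx\in\Sigma[n\la]$, then
$x\in\Sigma[\la]$. In particular, $\Img\Psi_\iota$ is a saturated
monoid.
\end{cor}

For $j$ real and $b\in B(\infty)$, the integer $\vep_j^*(b)$ is defined
by $\Psi_j(b)=b'\otimes b_j(-\vep_j^*(b))$. The next corollary is also
proved in Subsection~\ref{sub:proof}. With
Proposition~\ref{prop:trails}(b), it expresses $\vep_j^*$ as a maximum
over trails for every Kac-Moody algebra.

\begin{cor}\label{cor:epsstar}
If $x=\Psi_\iota(b)\in\Z^N$ and $j$ is real, then
\[
\vep_j^*(b)=\max\bigl(\{0\}\cup\{-\psi(x)\mid\psi\in\Theta(F_j)\}\bigr).
\]
\end{cor}

\begin{example}\label{ex:A3}
Let $A$ be of type $A_3$ and $\iota=(\dots,2,1,2,3,2,1)$. The
positivity assumption fails, because $S_5S_2S_1x_1=x_1-x_2+x_3-x_4$ has
a negative coefficient at the first occurrence of the index $2$ (cf.\
\cite[\S6]{Nak}). For $N=6$, the recursion gives
\[
P_1=t_1+\frac{t_2t_4}{t_5}+\frac{t_2}{t_6}+\frac{t_3}{t_4t_6},\qquad
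P_2=t_2+\frac{t_3}{t_4},\qquad P_4=t_4+\frac{t_5}{t_6},
\]
and $P_k=t_k$ for $k=3,5,6$. So $\Img\Psi_\iota\cap\Z^6$ is defined by
\[
x_1\ge0,\quad x_2+x_4\ge x_5,\quad x_2\ge x_6,\quad x_3\ge x_4+x_6,
\quad x_4\ge0,\quad x_5\ge x_6\ge0 .
\]
These seven inequalities come from $P_1$, $P_4$ and $P_6$, and they
imply the others. Theorem~\ref{thm:facets} explains why.
\end{example}

\subsection{The proof of Theorem \ref{thm:main}}\label{sub:proof}
For $x\in\Z^N$, put $x'=\rho_N^{\trop}(x)\in\Z^{N-1}$, and let $d_l$ be
the tropicalization of $\delta_l^{(N)}$ at $x$.

\begin{lem}\label{lem:emax}
If $j=i_N$ is real and $x_N\ge0$, then $x'=\te_j^{\,\vep_j(x)}x$ and
$d_0=\vp_j(x)$.
\end{lem}

\begin{proof}
For $0\le l\le N$, put $\tau_l=\max\{\sigma_k(x)\mid k>l,\ i_k=j\}$.
Then $\tau_0=\vep_j(x)$, $\tau_{N-1}=x_N$ and $\tau_N=0$. We claim that
\begin{equation}\label{eq:dl}
d_l=\tau_l-\sum_{r>l}a_{ji_r}x_r\quad(0\le l<N),\qquad
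x'_l=x_l-(\tau_{l-1}-\tau_l)\quad(1\le l\le N).
\end{equation}
First, $d_{N-1}=-x_N$ and $x'_N=0$, as claimed. Assume the formula for
$d_l$, where $l\ge1$. If $i_l\ne j$, then $\tau_{l-1}=\tau_l$,
$x'_l=x_l$ and $d_{l-1}=d_l-a_{ji_l}x_l$. If $i_l=j$, then
$d_l=x_l+\tau_l-\sigma_l(x)$, so
\[
x'_l=\min(x_l,d_l)=x_l-(\tau_{l-1}-\tau_l)
\]
and $d_{l-1}=d_l-x_l-x'_l=d_l-2x_l+\tau_{l-1}-\tau_l$. This proves
\eqref{eq:dl}, and in particular $d_0=\vp_j(x)$.

Suppose that $\tau_0>0$ and that $\te_j$ acts at the position $k$. Then
$k\le N$. Among the positions with index $j$, the operator $\te_j$
lowers $\sigma_k$ by $1$, lowers the earlier $\sigma_l$ by $2$, and
fixes the later ones. By the choice of $k$, it lowers $\tau_l$ by $1$
for $l<k$ and fixes $\tau_l$ for $l\ge k$. Hence it fixes every
$x_l-(\tau_{l-1}-\tau_l)$. After $\vep_j(x)$ steps all $\tau_l$ vanish,
so we have reached $x'$.
\end{proof}

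For Kac-Moody algebras, the next proposition is essentially
Littelmann's recursive test \cite[\S1]{Lit}.

\begin{prop}\label{prop:rec}
Let $x\in\Z^N$ and $i=i_N$. Then $x\in\Sigma[\la]$ if and only if
$x_N\ge0$, $x'\in\Sigma[\la]$, and the following hold{\rm:}
\begin{itemize}
\item[{\rm(a)}] if $N$ is real, then $\la_i+d_0\ge0$,
\item[{\rm(b)}] if $N$ is constrained and $x_N\ne0$, then $L_N(x)>0$.
\end{itemize}
In this case, $x=\tf_i^{\,n}x'$ for some $n\ge0$.
\end{prop}

\begin{proof}
We may assume that $x_N\ge0$. Let $N$ be real. By Lemma~\ref{lem:emax},
$x=\tf_i^{\,n}x'$ with $n=\vep_i(x)$. If $\la_i+\vp_i(x)\ge0$, then all
$n$ steps are admissible. This proves sufficiency. Conversely, let
$x\in\Sigma[\la]$. Then (a) holds by Lemma~\ref{lem:basic}(b). The
sequences $\te_i^{\,r}x$ $(r\le n)$ lie in $\Img\Psi_\iota$, so they
are nonnegative. Hence $x'\in\Sigma[\la]$ by Lemma~\ref{lem:basic}(a).

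Let $N$ be imaginary, so that $x'=x-x_N\mathbf e_N$. We may assume that
$x_N>0$. Suppose that $x'\ge0$ and that (b) holds, and let
$y=x'+c\,\mathbf e_N$ with $c\ge0$. Then $\sigma_N(y)=0$. If there is a
position $k<N$ with index $i$, then $N$ is constrained and
$\sigma_k(y)\le-L_N(x)<0$. So $\tf_iy=y+\mathbf e_N$. This step is
admissible, since $\vp_i(y)+\la_i\ge L_N(x)+\la_i>0$. Thus $x$ is
reached from $x'$ by admissible steps $\tf_i$, and
Lemma~\ref{lem:basic}(a) shows that $x\in\Sigma[\la]$ if and only if
$x'\in\Sigma[\la]$.

It remains to show that $x\in\Sigma[\la]$ implies (b). In a chain of
admissible steps from $0$ to $x$, consider the step $y\to y+\mathbf
e_N$ at which the $N$-th coordinate becomes positive. Then
$y\in\Z^{N-1}$ and $0\le y\le x$. If $N^-\ne0$, the definition of
$\tf_i$ gives $0=\sigma_N(y)>\sigma_{N^-}(y)=-L_N(y)$. If $N^-=0$ and
$\la_i=0$, admissibility gives $0<\vp_i(y)=L_N(y)$. In both cases
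$L_N(x)\ge L_N(y)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition~\ref{prop:rec} to $x^{(N)},x^{(N-1)},\dots,x^{(1)}$,
and note that $x^{(0)}=0\in\Sigma[\la]$. If $m$ is imaginary, then
$x_m^{(m)}=x_m$, because the letter $j_m$ occurs only once. So
$x\in\Sigma[\la]$ if and only if, for all $m\le N$,
\begin{itemize}
\item $x_m^{(m)}\ge0$,
\item $L_m(x^{(m)})>0$ when $m$ is constrained and $x_m\ne0$,
\item $\la_{i_m}+(\delta_0^{(m)})^{\trop}(x)\ge0$ when $m$ is real.
\end{itemize}
By \eqref{eq:PQF}, \eqref{eq:trop} and \eqref{eq:PQtrop}, these are the
conditions (i), (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:epsstar}]
We identify $B(\infty)$ with $\Sigma[\infty]$. Let
$\Psi_j(y)=b'\otimes b_j(-n)$. By the tensor product rule, the
operators $\tf_i$ with $i\ne j$ do not change $n$, and
$\vp_j(y)=\max(\vp_j(b')-2n,-n)\ge-n$. Moreover, $\tf_j$ raises $n$
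exactly when $\vp_j(y)=-n$. Hence
\[
\vep_j^*(\tf_j^{\,r}y)=\max\bigl(\vep_j^*(y),-\vp_j(\tf_j^{\,r}y)\bigr)
\qquad(r\ge0).
\]
By Proposition~\ref{prop:rec}, $x^{(m)}$ is obtained from $x^{(m-1)}$
by a power of $\tf_{i_m}$. So $\vep_j^*(x)$ is the maximum of $0$ and
the numbers $-\vp_j(x^{(m)})$ with $i_m=j$. Now use
Lemma~\ref{lem:emax} and \eqref{eq:trop}.
\end{proof}

\section{Facets of the polyhedral realizations}

\subsection{The minimal system of inequalities}
We call $(i_N,\dots,i_1)$ {\it reduced} if the unfolded word
$(j_N,\dots,j_1)$ is reduced in $W$, and $L_k$ is a nonzero form for
every imaginary $k\le N$ with $k^-\ne0$. For Kac-Moody algebras this is
the usual notion. Repeated use of the next lemma shows that there is no
loss in considering reduced words only. In particular,
Proposition~\ref{prop:trails} gives a closed form of
Theorem~\ref{thm:main} for every $\iota$.

\begin{lem}\label{lem:reduce}
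Suppose that $(i_{N-1},\dots,i_1)$ is reduced and $(i_N,\dots,i_1)$ is
not. Then $x_N=0$ for all $x\in\Img\Psi_\iota$. If $\iota'$ is obtained
from $\iota$ by deleting the $N$-th term, then forgetting $x_N$
identifies the sets $\Sigma[\la]$ for $\iota$ and $\iota'$.
\end{lem}

\begin{proof}
If $N$ is imaginary, then $j_N$ is a new letter, so the unfolded word
is reduced. Hence $N^-\ne0$ and $Q_N=1$, and condition (ii) forces
$x_N=0$. If $N$ is real, take the largest $k$ such that
$(j_N,\dots,j_k)$ is not reduced. By Lemma~\ref{lem:nonred} and
Proposition~\ref{prop:laurent}(b), condition (i) gives $-x_N\ge0$.

Thus, on $\Img\Psi_\iota$, no $\tf_i$ acts at the position $N$. So
deleting this position changes neither the $\tf_i$ nor the $\vp_i$.
\end{proof}

Let $(i_N,\dots,i_1)$ be reduced, and put $w=s_{j_N}\cdots s_{j_1}$. A
position $k$ is {\it removable} if the unfolded word remains reduced
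when $j_k$ is omitted. The removable positions correspond to the
elements covered by $w$ in the Bruhat order. Put
$\Sigma_N=\Img\Psi_\iota\cap\Z^N$ and
\[
\cC_N=\{x\in\R^N\mid\psi(x)\ge0\text{ for all $k\le N$ and
$\psi\in\Theta(P_k)$}\}.
\]
To treat all $B(\la)$ at once, let $J$ be the set of real indices
occurring in the word, and put
\[
\widetilde\cC_N=\{(\la,x)\in\R^J\times\cC_N\mid\la_j\ge0,\
\la_j+\psi(x)\ge0\text{ for $j\in J$, $\psi\in\Theta(F_j)$}\}.
\]

\begin{thm}\label{thm:facets}
Let $(i_N,\dots,i_1)$ be reduced.
\begin{itemize}
\item[{\rm(a)}] The cone $\cC_N$ has dimension $N$, and $\Sigma_N$
contains all of its interior lattice points. So $\cC_N$ is the closed
convex hull of $\Sigma_N$.
\item[{\rm(b)}] The facets of $\cC_N$ are given, without repetition, by
the inequalities $\psi(x)\ge0$, where $k$ is removable and $\psi$ is a
vertex of the polytope $\conv\Theta(P_k)$.
\item[{\rm(c)}] The facets of $\widetilde\cC_N$ are given by the
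inequalities in {\rm(b)}, the inequalities $\la_j+\psi(x)\ge0$ with
$\psi$ a vertex of $\conv\Theta(F_j)$, and the inequalities $\la_j\ge0$
with $ws_j>w$.
\item[{\rm(d)}] If no imaginary index is repeated in the word, then
$\Sigma_N=\cC_N\cap\Z^N$. Otherwise, $\Sigma_N$ is not defined in
$\Z^N$ by any system of weak linear inequalities, and it is not
finitely generated as a monoid.
\end{itemize}
\end{thm}

In Example~\ref{ex:A3}, the removable positions are $1$, $4$ and $6$.
For the longest element in finite simply-laced type, (b) should be
compared with the result of \cite{KS} that the inequalities coming from
different simple roots are independent.

\subsection{The proof of Theorem \ref{thm:facets}}
We need the nonnegativity of generalized minors on totally nonnegative
elements, which is well known in finite type \cite{FZ}. We include a
proof. Let $\mathcal M$ be the monoid generated by the operators
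$G_j(a)$ and $a^{H_j}$ with $a>0$.

\begin{lem}\label{lem:pos}
We have $[\bar u^{-1}gv_\mu]\ge0$ for all $u\in W$ and $g\in\mathcal
M$.
\end{lem}

\begin{proof}
We use induction on the length of $u$, the case $u=1$ being clear.
Write $u=s_ju'>u'$, and let $a>0$. In $SL_2$ we have
\[
\bar s_j^{-1}Y_j(a)=Y_j(-1/a)\,a^{H_j}X_j(1/a).
\]
Since $u'^{-1}\av_j>0$, the operator $\bar u'^{-1}Y_j(-1/a)\bar u'$
does not change $[\,\cdot\,]$. Hence
\[
[\bar u^{-1}Y_j(a)gv_\mu]=[\bar u'^{-1}a^{H_j}X_j(1/a)gv_\mu].
\]
By \eqref{eq:comm}, $X_j(1/a)gv_\mu\in\mathcal Mv_\mu$. So the right
side is nonnegative by induction. Now let $a\to0$.
\end{proof}

Since the word is reduced, $\gamma_1,\dots,\gamma_N$ are distinct
positive real roots, and $w^{-1}$ makes them negative. Let $\deg$ be
the linear map on linear forms with $\deg x_l=\gamma_l$. By
Proposition~\ref{prop:laurent}(c), every form in $\Theta(P_k)$ has
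degree $\gamma_k$. We write $\hgt$ for the height, extended linearly.

\smallskip\noindent{\it Proof of {\rm(a)}.}
At the point $x_l=\hgt\gamma_l$, every form in $\Theta(P_k)$ takes the
value $\hgt\gamma_k>0$. So $\cC_N$ has nonempty interior. Let $k$ be
imaginary with $k^-\ne0$, and let $\psi\in\Theta(Q_k)$. Then
$\deg\psi=\deg L_k\ne0$, so $\psi\ne0$. By \eqref{eq:Qnonneg}, $\psi$
is nonnegative on $\cC_N$, hence positive on its interior. Now apply
Theorem~\ref{thm:main}.

\smallskip\noindent{\it Proof of {\rm(b)}.}
The facets of $\cC_N$ correspond to the extreme rays of the dual cone
$\cC_N^\vee$, which is generated by the sets $\Theta(P_k)$. The
$\gamma_k$ are pairwise non-proportional, so distinct generators span
distinct rays.

First, let $k$ be removable. We show that $\gamma_k$ spans an extreme
ray of the cone generated by the $\gamma_l$, a fact due to Dyer
\cite{Dyer}. Let $u$ be the product of the word with $j_k$ omitted, and
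let $s_{\gamma_k}$ be the reflection in $\gamma_k$. Since this word is
reduced, the roots $\gamma_l$ $(l>k)$ and $s_{\gamma_k}\gamma_l$
$(l<k)$ are positive, and $u^{-1}$ makes them negative. On the other
hand, $u^{-1}\gamma_k=s_{j_1}\cdots s_{j_{k-1}}\av_{j_k}$ is positive.
So the linear function
\[
\eta(\gamma)=\hgt(u^{-1}\gamma_k)\hgt(\gamma)
-\hgt(\gamma_k)\hgt(u^{-1}\gamma)
\]
is positive on the roots just listed, and it vanishes on $\gamma_k$.
Thus $\eta\circ s_{\gamma_k}=\eta$, and $\eta(\gamma_l)>0$ for all
$l\ne k$. Therefore $\eta\circ\deg$ cuts out the face of $\cC_N^\vee$
generated by $\Theta(P_k)$. This set lies in the affine hyperplane
$\hgt\circ\deg=\hgt\gamma_k$. So the extreme rays of the face are
spanned by the vertices of $\conv\Theta(P_k)$.

Second, let $k$ be not removable, and suppose that
$\psi\in\Theta(P_k)$ spans an extreme ray. Then there is $x\in\R^N$ at
which $\psi$ vanishes and all the other generators are positive. Put
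$t_l=\epsilon^{x_l}$ and let $\epsilon\to0^+$. Then $P_l\to0$ for $l\ne
k$, and $P_k$ tends to the coefficient $c\ne0$ of the monomial
corresponding to $\psi$. Since $P_k$ is subtraction-free, $c>0$.

Take the largest $l<k$ such that
$(j_N,\dots,j_{k+1},j_{k-1},\dots,j_l)$ is not reduced. Then
\[
u'=s_{j_N}\cdots s_{j_{k+1}}s_{j_{k-1}}\cdots s_{j_{l+1}}
\]
is reduced, and $u=u's_{j_l}<u'$. Hence $\bar u'=\bar u\bar s_{j_l}$.
Let $v=v_{\omega_{j_l}}$. By \eqref{eq:factor}, the vector
$g_{N,l-1}(t)v=Z_{j_N}(P_N)\cdots Z_{j_l}(P_l)v$ tends to
\[
y=\bar s_{j_N}\cdots\bar s_{j_{k+1}}Z_{j_k}(c)\,v',\qquad
v'=\bar s_{j_{k-1}}\cdots\bar s_{j_l}v .
\]
Since $(j_k,\dots,j_l)$ is reduced, $e_{j_k}v'=0$. Let $n\ge0$ be the
eigenvalue of $H_{j_k}$ on $v'$. Then $Z_{j_k}(c)v'$ is $c^nv'$ plus
vectors of other weights. So the component of $y$ of weight
$u\omega_{j_l}$ is
\[
c^n\,\bar u'\bar s_{j_l}v=c^n\,\bar u\,\bar s_{j_l}^{\,2}v
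=-c^n\,\bar uv .
\]
Thus $[\bar u^{-1}y]=-c^n<0$. But $g_{N,l-1}(t)\in\mathcal M$ for every
$\epsilon>0$, so this contradicts Lemma~\ref{lem:pos}.

\smallskip\noindent{\it Proof of {\rm(c)}.}
The cone $\widetilde\cC_N$ has full dimension. The $\la$-part of each
generator of its dual cone is $0$ or a single $\la_j$. So the extreme
rays of the dual cone are those of $\cC_N^\vee$, together with those
spanned by $\la_j+\psi$, where $\psi$ is a vertex of the polyhedron
\[
\Pi_j=\conv\bigl(\{0\}\cup\Theta(F_j)\bigr)+\cC_N^\vee .
\]
Such a vertex is $0$ or a vertex of $\conv\Theta(F_j)$. The linear
function $-\hgt\circ\,w^{-1}\circ\deg$ is positive on
$\cC_N^\vee\setminus\{0\}$ and equals $-1$ on $\Theta(F_j)$. Hence
$\conv\Theta(F_j)$ is a face of $\Pi_j$, and all of its vertices are
vertices of $\Pi_j$.

If $ws_j>w$, then $\hgt\circ\deg$ is positive on $\Pi_j\setminus\{0\}$,
so $0$ is a vertex. If $ws_j<w$, take the smallest $m$ such that
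$(j_m,\dots,j_1,j)$ is not reduced. By Lemma~\ref{lem:nonred},
\eqref{eq:prefix} and Proposition~\ref{prop:laurent}(b), we have
$-x_m\in\Theta(F_j)$. Also $x_m\in\cC_N^\vee$. So $\pm x_m\in\Pi_j$,
and $0$ is not a vertex.

\smallskip\noindent{\it Proof of {\rm(d)}.}
If no imaginary index is repeated, then condition (ii) is empty.
Otherwise, let $k\le N$ be imaginary with $k^-\ne0$, and let $x=\mathbf
e_k$. Then $\vep_j(x)=0$ for every real $j$. By Lemma~\ref{lem:emax},
$x^{(m)}=x$ for $m\ge k$, and $x^{(m)}=0$ for $m<k$. So $x\in\cC_N$ and
$Q_k^{\trop}(x)=0$. Hence no positive multiple of $x$ lies in
$\Sigma_N$. By (a), every weak linear inequality valid on $\Sigma_N$
holds at $x$. Finally, the cone generated by $\Sigma_N$ is not closed,
so $\Sigma_N$ is not finitely generated. \qed

\section{Applications: one real index and the Monster Lie algebra}

\subsection{One real index}
Assume that $j$ is the only real index. For a real position $p$, put
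\[
\xi_p(x)=-\sum_{p<l<p^+}a_{ji_l}x_l-x_{p^+}.
\]
This is the form $S_px_p$ of \cite{Shin}. Define $\xi_0$ by the same
formula, where $0^+$ is the first real position.

\begin{cor}\label{cor:re1}
For any $\iota$ and $\la$, the set $\Sigma[\la]$ consists of the
nonnegative $x\in\Z^\infty$ satisfying the following conditions{\rm:}
\begin{itemize}
\item[{\rm(i)}] $\xi_p(x)\ge0$ for all real $p$, and
$\la_j+\xi_0(x)\ge0$,
\item[{\rm(ii)}] for each constrained $k$ with $x_k\ne0$, either
$a_{i_ki_l}x_l\ne0$ for some imaginary $l$ with $k^-<l<k$, or
$a_{i_kj}\ne0$ and there are real positions $p,q$ with
\[
k^-<p\le q<k,\qquad x_p>0,\qquad\xi_q(x)>0 .
\]
\end{itemize}
\end{cor}

\begin{proof}
Take for $N$ a real position beyond the support of $x$. The maps
$\rho_m$ fix the variables at imaginary positions, so $P_k=t_k$ for $k$
imaginary. Put $M_p=\prod_{p<l<p^+}t_l^{-a_{ji_l}}$. If $m>p^+$ is
real, then in \eqref{eq:rho} we have
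$\delta_p=M_p\delta_{p^+}/(t_{p^+}t'_{p^+})$. It follows that
$t_p+M_p/t_{p^+}$ is invariant under $\rho_m$. Hence, for real $p$,
\[
P_p=t_p^{(m)}+M_p/t_{p^+}^{(m)}\qquad(p^+\le m\le N).
\]
In particular, $\Theta(P_p)=\{x_p,\xi_p\}$ for $p<N$. Likewise
$\Theta(F_j)=\{\xi_0\}$ by \eqref{eq:prefix}. This gives (i).

Let $k<N$ be imaginary, and let $p_1<\dots<p_r$ be the real positions
between $k^-$ and $k$. Put $K_a=\prod_{e=a}^rt_{p_e}^{(k)}$. Then
$K_{r+1}=1$, $K_r=P_{p_r}$, and $K_a=P_{p_a}K_{a+1}-M_{p_a}K_{a+2}$ for
$a<r$. The sums
\[
\sum_{e=a-1}^r\ \prod_{a\le f\le e}t_{p_f}
\prod_{e<f\le r}\frac{M_{p_f}}{t_{p_f^+}}
\]
satisfy the same recursion and initial conditions, so they equal $K_a$.
Therefore
\[
K_1^{\trop}(x)=\min_{0\le e\le r}
\bigl(x_{p_1}+\dots+x_{p_e}+\xi_{p_{e+1}}(x)+\dots+\xi_{p_r}(x)\bigr).
\]
Under (i), all the summands are nonnegative. So the minimum is positive
if and only if $x_{p_a}>0$ and $\xi_{p_b}(x)>0$ for some $a\le b$.
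Finally, $Q_k$ is the product of $K_1^{-a_{i_kj}}$ and the factors
$t_l^{-a_{i_ki_l}}$ for imaginary $l$ between $k^-$ and $k$. This gives
(ii).
\end{proof}

\subsection{Rank 3 case}
The condition in \cite[Corollary 3.3]{Shin} is (ii) with $p=q$. The two
agree when at most one real position lies between $k^-$ and $k$, as for
the sequences used in \cite[\S4]{Shin}. In general they differ.

\begin{example}
Let $I=\{1,2,3\}$, where $3$ is the only real index and $a_{13}\ne0$.
Let $\iota=(\dots,3,2,3,1,3,2,3,1)$ have period four. Then
\[
x=\tf_1\tf_3\,0=\mathbf e_2+\mathbf e_5\in\Img\Psi_\iota .
\]
At $k=5$, condition (ii) holds with $p=2$ and $q=4$. However, $p=2$ is
the only position between $1$ and $5$ with $x_p>0$, and
$S_2x_2=\xi_2$ vanishes at $x$. So $x$ violates condition (ii) of both
Theorem~3.1 and Corollary~3.3 of \cite{Shin}.

This $\iota$ does satisfy the positivity assumption. Indeed, consider
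the forms $\sum\psi_lx_l$ such that $\psi_l\ge0$ for $l$ odd or $l=2$,
and $\psi_{p-1}\ge a_{3i_{p-1}}\psi_p$ for even $p\ge4$. They include
the coordinate forms, and one checks from the definition that each
operator $S_k$ of \cite{Shin} preserves these conditions. The first
occurrences of the three indices are the positions $1$, $2$ and $3$.
\end{example}

\subsection{Monster Lie algebra}
Let $c(n)$ be the coefficient of $q^n$ in the elliptic modular function
$j(q)-744$. The index set of the Monster Lie algebra has $c(n)$
elements of level $n$ for $n=-1,1,2,\dots$. Writing $|i|$ for the level
of $i$, we have $a_{ii'}=-(|i|+|i'|)$. The only real index is the one
of level $-1$. So Corollary~\ref{cor:re1} gives the following for all
sequences, whereas \cite[\S4.2]{Shin} treats one.

\begin{cor}
For the Monster Lie algebra and any $\iota$, the set $\Img\Psi_\iota$
consists of the nonnegative $x\in\Z^\infty$ such that
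\begin{itemize}
\item[{\rm(i)}] $\sum_{p<l<p^+}(|i_l|-1)x_l\ge x_{p^+}$ for every real
position $p$,
\item[{\rm(ii)}] for each imaginary $k$ with $k^-\ne0$ and $x_k\ne0$,
either $x_l\ne0$ for some imaginary $l$ with $k^-<l<k$, or $|i_k|\ge2$
and there are real positions $p,q$ with $k^-<p\le q<k$ such that
$x_p>0$ and the inequality {\rm(i)} for $q$ is strict.
\end{itemize}
\end{cor}

\end{document}
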